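\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\head}[1]{\smallskip\par\noindent{\bf #1}}

\begin{document}
\title{Nested well distributed points,\\ negative association and hitting times of forest roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avena and Gaudilli\`ere showed that the roots of a random spanning forest with $m$ trees are well distributed: a Markov process hits them in a mean time that is the same from every starting point. We prove that this can be achieved for all $m$ at once. For every irreducible process on a finite set, reversible or not, we give an explicit polynomial time construction of a random enumeration of the states whose first $m$ terms have the law of these roots, for each $m$. On a countable space a well distributed sequence with finite mean hitting times exists exactly when Kemeny's constant is finite. We deduce that the roots are negatively associated, again without reversibility. Finally we show that, by doubling the number of points, one finds a deterministic set which is hit from every starting point within $16$ times the Avena--Gaudilli\`ere mean.
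\end{abstract}

\section{A random enumeration problem and root measures}

\subsection{Well distributed points, one at a time}

Suppose that we place traps, one after the other, on the vertices of a graph, in order to catch a random walk. A trap cannot be moved, and we are not told how many traps we will get. Can we place them at random in such a way that, whenever we are stopped, no starting point is better than another for the walk?

Write $E_x[T_R]$ for the mean hitting time of a set $R$ from $x$. A random set $R$, independent of the walk, is called \emph{well distributed} if $\EE[E_x[T_R]]$ takes the same value at all $x$. We are asking for a random enumeration $x_1,\dots,x_n$ of the vertices such that
\begin{equation}\label{problem}
R_m=\{x_1,\dots,x_m\}\ \text{ is well distributed for every } m\le n .
\end{equation}
On a ring a uniform permutation will do. It already fails on the three point segment with unit rates, where a uniform pair is hit in mean time $1/6$ from the middle and $1/3$ from either end.

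For one prescribed size $m$, Avena and Gaudilli\`ere \cite{AG} found a well distributed set on any irreducible weighted oriented graph. This leaves two questions.
\begin{itemize}
\item Can their sets be nested, so as to solve \eqref{problem}, and by an explicit procedure?
\item What can be said about a single set, rather than about an average over sets?
\end{itemize}

\subsection{Root measures}

Let $X$ be an irreducible Markov process on a set $\X$ of $n\ge2$ points, with jump rates $w(x,y)$, generator $L$ and invariant law $\mu$. The weight of a rooted spanning forest is the product of the rates of its edges, oriented towards the roots. Set $A=-L$. By the matrix-tree theorem, the forests with root set $R$ have total weight
\begin{equation}\label{ZR}
Z_R=\det\,[A]_{R^c},\qquad Z_\X=1,
\end{equation}
where $[A]_S$ is the submatrix with rows and columns in $S$. This weight is positive for $R\ne\emptyset$.

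\begin{definition}{\bf (Root measures)}\label{roots}
Let $a_m=\sum_{|R|=m}Z_R$, so that $\det(q+A)=\sum_m a_mq^m$. For $1\le m\le n$ and $q>0$ we set
\[
\nu_m(R)=\frac{Z_R}{a_m}\,\ind_{\{|R|=m\}},\qquad
\pi_q(R)=\frac{q^{|R|}Z_R}{\det(q+A)} .
\]
We also set $\nu_0=\delta_\emptyset$, $\theta_m=a_{m+1}/a_m$ for $1\le m<n$, and $\theta_m=0$ for $m\ge n$.
\end{definition}

Thus $\pi_q$ is the law of the roots of the standard random forest of \cite{AG}, and $\nu_m$ is the same law conditioned on having $m$ roots. With $h(R)=\max_xE_x[T_R]$, it is proved in \cite{AG} that a set $R$ of law $\nu_m$ satisfies
\begin{equation}\label{AGresult}
\EE[E_x[T_R]]=\theta_m\quad\text{for all }x,\qquad\text{and}\qquad \EE[h(R)]\le(m+1)\,\theta_m .
\end{equation}

\subsection{Results and structure of the paper}

\subsubsection{Main results}

\head{Nested random targets:}
Our main result is Theorem \ref{enumeration}. For every irreducible process it constructs, in polynomial time, a random enumeration for which each $R_m$ has law $\nu_m$. In particular
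\[
\EE\bigl[E_x[T_{\{x_1,\dots,x_m\}}]\bigr]=\theta_m\qquad\text{for all $m$ and all $x$.}
\]
It rests on an exchange property (Theorem \ref{exchange}): given independent samples of $\nu_{m+1}$ and $\nu_m$, one can move a point from the first to the second and obtain independent samples of $\nu_m$ and $\nu_{m+1}$. Corollary \ref{countable} settles \eqref{problem} on countable spaces.

If $X$ is reversible, then $\pi_q$ is strongly Rayleigh, and the existence of a nested coupling follows from Borcea, Br\"and\'en and Liggett \cite[Theorem 4.19]{BBL}. That property fails as soon as $L$ has a non-real eigenvalue. In general, Newton's inequalities for the $a_m$ are due to Holtz \cite{H}, and Br\"and\'en and Huh \cite{BH} showed that the homogenized generating polynomial of the $Z_R$ is Lorentzian. To our knowledge even the existence of a nested coupling is new without reversibility.

\head{Negative association:}
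Theorem \ref{NA} states that $\nu_m$ and $\pi_q$ are negatively associated, and remain so under conditioning. As a consequence, Lipschitz statistics of one sample of $\nu_m$ fluctuate on a scale at most $\sqrt m$. Here again the reversible case is contained in \cite{BBL}.

\head{Deterministic targets:}
Theorem \ref{net} gives, for $1\le k\le m<n$, a set $R$ of $m$ points with
\[
h(R)\le16\,\frac{k+1}{m-k+1}\,\theta_k .
\]
This is sharp up to the constant for every pair $(k,m)$. For $m=2k$ it reads $h(R)\le16\,\theta_k$, with no analogue of the factor $m+1$ in \eqref{AGresult}. The closest earlier results we know of are spectral bounds of Fornace and Lindsey \cite{FL} for selecting states of a reversible chain. They concern a trace norm error rather than $h$.

\head{A monotone coupling in $q$:}
The coupling of all forest measures built in \cite{AG} is not monotone on the roots (see also \cite[Section 3.3]{ACGM}). Theorem \ref{death} gives a decreasing coupling of the laws $\pi_{1/t}$, $t>0$, which is driven by random walks only.

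\subsubsection{Organization of the paper}

Section \ref{sback} collects identities for Green's functions. Sections \ref{senum}, \ref{sNA} and \ref{shit} deal with the enumeration, negative association and deterministic targets. Section \ref{sdeath} contains the coupling in $q$ and two open questions. We also disprove two natural strengthenings. For exactly well distributed sets, the factor $m$ in the mean of $h$ cannot be removed (Proposition \ref{nomerge}). And the trees, unlike their roots, cannot always be nested (Proposition \ref{notrees}).

\subsubsection{Main notation}

We write $I$ for identity matrices, $e_y$ for coordinate vectors and $\adj$ for the adjugate. We abbreviate $B\cup\{y\}$ and $B\setminus\{y\}$ to $B\cup y$ and $B\setminus y$. A function on sets is \emph{increasing} if it is non-decreasing for inclusion.

We will use \eqref{ZR} and Definition \ref{roots} for matrices other than $-L$. A real square matrix $A$ is called
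\begin{description}
\item[\em regular] if $Z_R>0$ for all $R\neq\emptyset$;
\item[\em sub-Markovian] if it is regular, with off-diagonal entries $\le0$ and row sums $\ge0$;
\item[\em strict] if its off-diagonal entries are $<0$ and its row sums are $>0$.
\end{description}
The matrix $-L$ is sub-Markovian. So is a strict matrix, by diagonal dominance, and it also has $Z_\emptyset>0$. Transposition preserves each $Z_R$, hence regularity.

\section{Background material}\label{sback}

Let $A$ be regular and $R\ne\emptyset$. Let $G_R$ be the inverse of $[A]_{R^c}$, extended by zeros to $\X\times\X$, and set
\[
H_R=I-G_RA .
\]
For $y\notin R$ we have $G_RAe_y=e_y$ and $e_y^TAG_R=e_y^T$. Hence
\begin{equation}\label{basic}
G_RAG_R=G_R,\qquad\text{and}\qquad H_Re_y=0,\quad e_y^TAH_R=0\quad\text{for }y\notin R .
\end{equation}
For $y\in R$ we have $e_y^TH_R=e_y^T$.

If $A$ is sub-Markovian, then $-A$ generates a possibly killed process. In that case $G_R(x,y)$ is the mean time spent in $y$ before $T_R$, and $H_R(x,y)$ is the probability of entering $R$ at $y$. So $H_R$ is substochastic. For $A=-L$ it is stochastic, and $E_x[T_R]=\sum_yG_R(x,y)\le\tr G_R$.

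\begin{lemma}{\bf (Adding a point)}\label{add}
For $A$ regular, $B\ne\emptyset$ and $y\notin B$,
\begin{align}
Z_{B\cup y}&=Z_B\,G_B(y,y),\label{addZ}\\
H_{B\cup y}&=H_B+G_Be_ye_y^TG_BA/G_B(y,y),\label{addH}\\
Z_{B\cup y}\,H_{B\cup y}e_y&=Z_B\,G_Be_y,\label{column}\\
Z_{B\cup y}\,e_y^TAH_{B\cup y}&=Z_B\,e_y^T(I-H_B).\label{row}
\end{align}
\end{lemma}

\begin{proof}
The first identity is Cramer's rule. The second follows from the Schur complement formula $G_{B\cup y}=G_B-G_Be_ye_y^TG_B/G_B(y,y)$. To get the last two, multiply \eqref{addH} by $e_y$ on the right, or by $e_y^TA$ on the left, and use \eqref{basic} and \eqref{addZ}.
\end{proof}

The next facts are contained in \cite{AG}, or follow at once from it. We recall how they derive from \eqref{column}.

\begin{proposition}{\bf (Avena and Gaudilli\`ere \cite{AG})}\label{known}
Let $A=-L$ and $x\in\X$.
\begin{enumerate}
\item If $R$ has law $\nu_m$, $m\ge1$, then $\EE[E_x[T_R]]=\theta_m$ and $\EE[\tr G_R]=(m+1)\theta_m$.
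\item If $B\neq\emptyset$ and $R$ has law $\pi_q(\,\cdot\mid B\subset R)$, then $\EE[E_x[T_R]]\le1/q$, and $\PP(y\in R)\le q\,G_B(y,y)$ for $y\notin B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{column},
\begin{equation}\label{levels}
\sum_{|R|=m}Z_R\,G_R=\sum_{|D|=m+1}Z_D\,H_D .
\end{equation}
Taking row sums and traces gives the first part. In the second, \eqref{column} gives $q\,\EE[G_R(x,y)]=\EE[H_R(x,y)]$ for $y\notin B$. Summing over $y$ bounds the hitting time. Taking $x=y$ gives $\PP(y\in R)=q\,\EE[G_R(y,y)]\le q\,G_B(y,y)$.
\end{proof}

\section{The enumeration}\label{senum}

\subsection{Moving a root from one sample to another}

\begin{definition}{\bf (Transfer kernel)}\label{kernel}
Let $A$ be regular, $1\le m<n$, $|C|=m+1$ and $|R|=m$. Set
\[
M=[H_RH_C]_C,\qquad W_s=(1-s)I+sM,
\]
and, for $y\in C$,
\begin{equation}\label{p}
p(y\mid C,R)=\int_0^1\bigl((I-M)\adj W_s\bigr)(y,y)\,ds .
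\end{equation}
\end{definition}

For $A=-L$, one step of the chain $M$ consists in running $X$ until it hits $R$, and from there until it hits $C$. When $R=\{r\}$, the kernel selects the point of the pair $C$ that a walk started at $r$ visits second.

When $A$ is diagonal, $\nu_m$ is a product of Bernoulli laws conditioned on their sum, and the kernel selects a uniform point of $C\setminus R$. An explicit coupling for that case is due to Broman, van de Brug, Kager and Meester \cite{BBKM}, whose formula suggested the use of a second, independent sample.

\begin{theorem}{\bf (Exchange property)}\label{exchange}
Let $A$ be sub-Markovian and $1\le m<n$. Then $p(\,\cdot\mid C,R)$ is a probability law on $C\setminus R$. Moreover, for $|B|=m$ and $|D|=m+1$,
\begin{equation}\label{balance}
\sum_{y\in D\setminus B}Z_{B\cup y}\,Z_{D\setminus y}\;p(y\mid B\cup y,\,D\setminus y)=Z_B\,Z_D .
\end{equation}
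Equivalently, if $(C,R)$ has law $\nu_{m+1}\otimes\nu_m$ and $y$ is drawn from $p(\,\cdot\mid C,R)$, then $(C\setminus y,\,R\cup y)$ has law $\nu_m\otimes\nu_{m+1}$.
\end{theorem}

\begin{proof}
Only Step 2 uses the signs of the entries of $A$. The other steps hold for every regular matrix.

\head{Step 1: Total mass.}
If $y\in C\cap R$, then row $y$ of $I-M$ vanishes, and so does $p(y\mid C,R)$. The matrix $M$ has size $m+1$ and rank at most $m$, since $H_R$ has only $m$ non-zero columns. Jacobi's formula then gives
\[
\sum_{y\in C\setminus R}p(y\mid C,R)=-\int_0^1\frac d{ds}\det W_s\,ds=1-\det M=1 .
\]

\head{Step 2: Positivity.}
The integrand in \eqref{p} is the determinant of $W_s$ with its row $y$ replaced by row $y$ of $I-M$. Since $M$ is substochastic, this row is zero if $M(y,y)=1$. Otherwise we take the Schur complement of the entry $(y,y)$. The integrand becomes $(1-M(y,y))\,d(s)$, where $d(s)=\det\bigl((1-s)I+sM'\bigr)$ and
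\[
M'(u,v)=M(u,v)+\frac{M(u,y)M(y,v)}{1-M(y,y)},\qquad u,v\in C\setminus y .
\]
The matrix $M'$ is substochastic, so its eigenvalues $\lambda$ satisfy $|\lambda|\le1$. The function $d$ may change sign, and we pair $s$ with $1-s$. Let $0\le s\le1/2$. In $d(s)=\prod_\lambda(1-s+s\lambda)$, real eigenvalues give non-negative factors and the others come in conjugate pairs. Thus $d(s)\ge0$. In addition,
\[
|1-s+s\lambda|^2-|s+(1-s)\lambda|^2=(1-2s)(1-|\lambda|^2)\ge0 .
\]
It follows that $d(s)\ge|d(1-s)|$, and therefore $\int_0^1d(s)\,ds\ge0$.

\head{Step 3: Removing $y$ from the determinant.}
Let $|B|=|R|=m$, $y\notin B\cup R$ and $C=B\cup y$. Set
\[
Y=G_RAG_B,\qquad U=G_RA(I-G_BA),\qquad V=(I-AG_R)AG_B .
\]
We claim that
\begin{equation}\label{forward}
Z_{B\cup y}Z_R\;p(y\mid B\cup y,R)=Z_BZ_R\int_0^1\bigl(\adj(I-sU)\,Y\bigr)(y,y)\,ds .
\end{equation}
Consider the $n\times n$ matrix $N=(I-H_R)H_C=G_RAH_C$. Its columns outside $C$ vanish, and $[N]_C=I-M$. Hence $I-sN$ is block triangular, with diagonal blocks $W_s$ and $I$. As $N$ commutes with $\adj(I-sN)$, the integrand in \eqref{p} equals
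\begin{equation}\label{cramer}
e_y^T\adj(I-sN)\,\psi,\qquad\text{where }\psi=Ne_y .
\end{equation}
By Lemma \ref{add}, $\psi=Ye_y/G_B(y,y)$ and $N=U+\psi\,e_y^TG_BA$. Now \eqref{cramer} is the determinant of $I-sN$ with column $y$ replaced by $\psi$. Adding multiples of $\psi$ to the other columns does not change it, so we may replace $I-sN$ by $I-sU$. Together with \eqref{addZ}, this proves \eqref{forward}.

\head{Step 4: Transposition.}
Let $p^*$ be the transfer kernel of $A^T$. Replacing $A$ by $A^T$ and interchanging $B$ and $R$ turns $Y$ into $Y^T$ and $U$ into $V^T$. So Step 3 also gives
\begin{equation}\label{backward}
Z_{R\cup y}Z_B\;p^*(y\mid R\cup y,B)=Z_BZ_R\int_0^1\bigl(Y\adj(I-sV)\bigr)(y,y)\,ds .
\end{equation}
We show that the right-hand sides of \eqref{forward} and \eqref{backward} agree. First, by \eqref{basic},
\[
UY=Y-YAY=YV .
\]
Next, $P=G_RA$ and $Q=G_BA$ are idempotents of the same rank $n-m$. For $s\neq1$ we have $I-sP(I-Q)=(I-sP)\bigl(I+\frac s{1-s}PQ\bigr)$, so that
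\[
\det(I-sU)=(1-s)^{n-m}\det\Bigl(I+\frac s{1-s}PQ\Bigr).
\]
This expression is symmetric in $P$ and $Q$. Since $V=A(I-P)G_B$, we obtain
\[
\det(I-sV)=\det\bigl(I-sQ(I-P)\bigr)=\det(I-sU).
\]
For small $s$ we have $(I-sU)^{-1}Y=Y(I-sV)^{-1}$. Multiplying by the common determinant gives $\adj(I-sU)\,Y=Y\adj(I-sV)$. Both sides are polynomials in $s$, so this holds for all $s$, as required.

Finally take $R=D\setminus y$. The left-hand side of \eqref{balance} becomes $Z_BZ_D\sum_{y\in D\setminus B}p^*(y\mid D,B)$. By Step 1 applied to $A^T$, this is $Z_BZ_D$.
\end{proof}

\begin{corollary}{\bf (Increasing levels)}\label{increasing}
If $A$ is sub-Markovian and $\varphi$ is increasing, then the mean $\nu_m(\varphi)$ is non-decreasing in $m\in\{0,\dots,n\}$. In particular, for $A=-L$, the sequence $\theta_m$ is non-increasing.
\end{corollary}

\subsection{All sizes at once}

We return to $A=-L$, for which $\nu_1=\mu$ by the Markov chain tree theorem.

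\begin{theorem}{\bf (Well distributed enumeration)}\label{enumeration}
Draw $x_1$ from $\mu$. For $m=1,\dots,n-1$, given $R_m=\{x_1,\dots,x_m\}$,
\begin{enumerate}
\item draw $C$ from $\nu_{m+1}$, independently of the past;
\item draw $x_{m+1}$ from $p(\,\cdot\mid C,R_m)$.
\end{enumerate}
Then $x_1,\dots,x_n$ is an enumeration of $\X$, each $R_m$ has law $\nu_m$, and
\[
\EE[E_x[T_{R_m}]]=\theta_m\qquad\text{for all $1\le m\le n$ and all }x\in\X .
\]
The procedure takes a number of arithmetic operations and elementary random choices which is polynomial in $n$, whatever the rates.
\end{theorem}

\begin{proof}
By Theorem \ref{exchange} and induction, $x_{m+1}\notin R_m$ and $R_{m+1}$ has law $\nu_{m+1}$. The hitting times are then given by Proposition \ref{known}.

As for the cost, the integrand in \eqref{p} is a polynomial of degree at most $m$, which can be interpolated from $m+1$ determinants. To sample $\nu_k$ we decide for one point after another whether it belongs to the set. This requires the probabilities $\nu_k(S\subset R,\ S'\cap R=\emptyset)$ for disjoint $S,S'$. Such a probability is $1/a_k$ times the coefficient of $q^{k-|S|}$ in $\det[A+q\,{\rm diag}(\ind_{\X\setminus S'})]_{S^c}$, and is again obtained by interpolation.
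\end{proof}

\subsection{Countable state spaces}

In this subsection only, $\X$ is countably infinite and $X$ is irreducible and non-explosive, with $w(x)=\sum_{z\neq x}w(x,z)<\infty$. We say that $X$ has a \emph{finite Kemeny constant} if it is positive recurrent and $\sum_y\mu(y)E_x[T_y]<\infty$ for some $x$. See \cite{BHLMT} for birth and death examples.

\begin{corollary}{\bf (Well distributed sequences)}\label{countable}
The following are equivalent.
\begin{enumerate}
\item $X$ has a finite Kemeny constant.
\item There is a random sequence of distinct points $x_1,x_2,\dots$ such that, for each $m$, $\EE[E_x[T_{\{x_1,\dots,x_m\}}]]$ is finite and independent of $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume the first property. The trace of $X$ on a finite set $F$ is irreducible, with invariant law $\mu(\cdot\mid F)$. It has the same $G_R(x,y)$ and $H_R(x,y)$ as $X$ for $\emptyset\ne R\subset F$ and $x,y\in F$. Its minors satisfy $Z^F_{\{x\}}=c_F\,\mu(x)$ for some $c_F>0$. By \eqref{addZ}, $Z_R:=Z_R^F/c_F$ does not depend on $F\supset R$.

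Each entry of \eqref{column}, and each instance of \eqref{p} and \eqref{balance}, involves finitely many points. So $p$ is still a probability kernel and these identities remain true. In particular \eqref{levels} gives
\[
\sum_{|R|=m}Z_R\,E_x[T_R]=a_{m+1}\in(0,\infty]\qquad\text{for all }x .
\]
Here $a_1=1$, and $a_2<\infty$ by assumption. If $a_m$ and $a_{m+1}$ are finite, then $\nu_m$ and $\nu_{m+1}$ exist and \eqref{balance} couples them monotonically. This gives $a_{m+2}/a_{m+1}\le a_{m+1}/a_m$. Hence all the $a_m$ are finite, and the procedure of Theorem \ref{enumeration} yields the sequence.

Conversely, let $\lambda$ be the law of $x_1$, and let $t=\sum_y\lambda(y)E_x[T_y]$ be the common finite value. If $\lambda(y)>0$, then $E_x[T_y]$ is bounded in $x$, so $X$ is positive recurrent. The Markov property and Kac's formula give
\[
w(x)E_x[T_y]=1+\sum_{z\ne x}w(x,z)E_z[T_y]-\ind_{\{y=x\}}/\mu(x).
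\]
Averaging over $y$ we get $w(x)t=1+w(x)t-\lambda(x)/\mu(x)$. Thus $\lambda=\mu$, and Kemeny's constant is $t$.
\end{proof}

\section{Negative association}\label{sNA}

A random set $R$ is \emph{negatively associated} if $\Cov(f,g)\le0$ whenever $f$ is an increasing function of $R\cap S$ and $g$ is an increasing function of $R\setminus S$, for some $S\subset\X$.

\begin{theorem}{\bf (Negatively associated roots)}\label{NA}
For every irreducible process on a finite set, the laws $\nu_m$ and $\pi_q$ are negatively associated. They remain so after conditioning on any event of positive probability that prescribes which points of a given set are roots.
\end{theorem}

The main step combines Corollary \ref{increasing} with a maximum principle.

\begin{lemma}\label{onesite}
Let $A$ be strict, let $R$ have law $\nu_m$ with $1\le m<n$, and let $\varphi$ be an increasing function of $R\setminus x$. Then
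\[
\EE[\varphi\mid x\in R]\le\EE[\varphi\mid x\notin R].
\]
\end{lemma}

\begin{proof}
Subtracting a constant, we assume that the left-hand side is zero. For $k\in\{m,m+1\}$ and $z\in\X$ set
\[
\Gamma_k(z)=\sum_{|D|=k,\ D\ni x}Z_D\,H_D(z,x)\,\varphi(D).
\]
Then $\Gamma_m(x)=0$. Corollary \ref{increasing}, applied to $[A]_{\X\setminus x}$, gives $\Gamma_{m+1}(x)\ge0$.

By \eqref{basic}, only the sets $D\ni z$ contribute to $(A\Gamma_{m+1})(z)$. Using \eqref{row} we find
\begin{equation}\label{atx}
(A\Gamma_{m+1})(x)=\sum_{|B|=m,\ B\not\ni x}Z_B\,\varphi(B)
\end{equation}
and, for $z\ne x$,
\begin{equation}\label{atz}
(A\Gamma_{m+1})(z)=-\sum_{|B|=m,\ B\ni x,\ B\not\ni z}Z_B\,H_B(z,x)\,\varphi(B\cup z)\le-\Gamma_m(z).
\end{equation}
The inequality holds because $\varphi$ is increasing and $H_B(z,x)=0$ when $z\in B$.

We have to show that \eqref{atx} is non-negative. Since $\Gamma_{m+1}(x)\geq 0$ and $A$ is strict, it suffices to show that $\Gamma_{m+1}$ attains its maximum at $x$. Suppose instead that the maximum is attained at $z$, with $\Gamma_{m+1}(z)>\Gamma_{m+1}(x)$. This maximum is positive, so $(A\Gamma_{m+1})(z)>0$. By \eqref{atz}, $\Gamma_m(z)<0$. We thus have
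\begin{equation}\label{contra}
\Gamma_m(x)-\Gamma_m(z)>0>\Gamma_{m+1}(x)-\Gamma_{m+1}(z).
\end{equation}
Now redirect to $z$ all the jumps towards $x$. This defines the strict matrix
\[
A'(u,v)=A(u,v)+A(u,x)\ind_{\{v=z\}},\qquad u,v\in\X\setminus x .
\]
By the determinant formula for a rank one perturbation, its minors are $Z'_S=Z_{S\cup x}\bigl(1-H_{S\cup x}(z,x)\bigr)$. Hence
\[
\Gamma_k(x)-\Gamma_k(z)=\sum_{S\subset\X\setminus x,\ |S|=k-1}Z'_S\,\varphi(S).
\]
So \eqref{contra} says that the root measures of $A'$ satisfy $\nu'_{m-1}(\varphi)>0>\nu'_m(\varphi)$. This contradicts Corollary \ref{increasing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NA}]
We first treat $\nu_m$ for strict $A$, by the induction on $n$ of Feder and Mihail \cite{FM}. Given $x\in R$, the set $R\setminus x$ has the law $\nu_{m-1}$ of $[A]_{\X\setminus x}$. Given $x\notin R$, it has the law $\nu_m$ of the Schur complement of $A(x,x)$ in $A$. Both matrices are strict, so our class of laws is closed under conditioning.

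Take $f,g,S$ as in the definition. We may assume $S\ne\emptyset$ and $1\le m<n$. Set $\eta_x=\ind_{\{x\in R\}}$ and $\delta_xf=\EE[f\mid\eta_x=1]-\EE[f\mid\eta_x=0]$. As $|R|$ is constant,
\[
\sum_x\Var(\eta_x)\,\delta_xf=\Cov(f,|R|)=0 .
\]
By Lemma \ref{onesite}, $\delta_xf\le0$ for $x\notin S$. Hence $\delta_xf\ge0$ for some $x\in S$. For this $x$ the lemma gives $\delta_xg\le0$. With the induction hypothesis we conclude that
\[
\Cov(f,g)=\EE[\Cov(f,g\mid\eta_x)]+\Var(\eta_x)\,\delta_xf\,\delta_xg\le0 .
\]

Any matrix with off-diagonal entries $\le0$ and row sums $\ge0$ is a limit of strict matrices. If it has $a_m>0$, the inequalities for $\nu_m$ and its conditional laws pass to the limit. This covers $A=-L$.

It also covers the block diagonal matrix with blocks $-L$ and $qI$, the second of size $2k$, with $m=k$. In that case $R\cap\X$ equals $S$ with probability proportional to $q^{|S|}Z_S\binom{2k}{k-|S|}$. This law tends to $\pi_q$ as $k\to\infty$, which proves the claims for $\pi_q$.
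\end{proof}

\head{Remark:}
Consider two conditionings of $\nu_m$ on the same set of points which differ at a single point. By Theorem \ref{NA}, the two laws of the remaining roots are stochastically ordered, and their sizes differ by one. This is the stochastic covering property. Pemantle and Peres \cite[Theorem 3.1]{PP} proved that any law on $m$-sets with this property satisfies
\[
\PP\bigl(f(R)-\EE[f(R)]\ge a\bigr)\le e^{-a^2/(8m)},\qquad a>0,
\]
whenever $|f(R)-f(R')|\le|R\triangle R'|$ for all $R,R'$. The bound therefore holds for each $R_m$ of Theorem \ref{enumeration}.

\section{Largest hitting times}\label{shit}

From now on $A=-L$. We start from a good sample of $\nu_k$ and repair it. New roots are drawn, with increasing intensity, among the points that are still far from the set.

\begin{theorem}{\bf (Deterministic targets)}\label{net}
For $1\le k\le m<n$ there is a set $R$ of $m$ points with
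\begin{equation}\label{netbound}
\max_xE_x[T_R]\le16\,\frac{k+1}{m-k+1}\,\theta_k .
\end{equation}
Moreover there is a deterministic enumeration $y_1,\dots,y_n$ of $\X$ such that $h(\{y_1,\dots,y_m\})\le16\,\theta_{\lceil m/8\rceil}$ for every $m$.
\end{theorem}

\begin{proof}
By Proposition \ref{known} there is a set $B_0$ of $k$ points with
\[
\omega:=\tr G_{B_0}\le(k+1)\,\theta_k .
\]
Fix $q>0$ such that $2q\omega<m-k+1$. Set $q_i=2^iq$, $h_0=0$ and $h_{i+1}=h_i+4/q_i$, so that $h_i<8/q$ for all $i$. We build random sets $B_0\subset B_1\subset\cdots$. Given $B_i$, let
\[
D_i=\{x:E_x[T_{B_i}]>h_i\},
\]
and note that $D_i^c\supset B_0$. Draw $S_i$ from $\pi_{q_i}$ conditioned to contain $D_i^c$, and put $B_{i+1}=B_i\cup(S_i\cap D_i)$.

At time $T_{S_i}$ the process is either in $B_{i+1}$ or in $D_i^c$. The strong Markov property thus gives
\[
E_x[T_{B_{i+1}}]\le E_x[T_{S_i}]+h_i .
\]
The term $E_x[T_{S_i}]$ vanishes for $x\notin D_i$, and by Proposition \ref{known} its conditional mean is at most $1/q_i$. By Markov's inequality, $\PP(x\in D_{i+1}\mid B_i)\le\frac14\ind_{\{x\in D_i\}}$. Hence
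\[
\PP(x\in D_i)\le4^{-i}.
\]
Almost surely some $D_i$ is empty, so $B=\bigcup_iB_i$ satisfies $h(B)\le8/q$. On the other hand, Proposition \ref{known} and the inequality $G_{D_i^c}(x,x)\le G_{B_0}(x,x)$ give
\[
\EE|B\setminus B_0|\le\sum_{i\ge0}\sum_xq_i\,G_{B_0}(x,x)\,\PP(x\in D_i)\le2q\omega<m-k+1 .
\]
So $|B|\le m$ with positive probability. Adding arbitrary points, we get a set of size $m$ with $h\le8/q$. There are finitely many sets, and letting $q$ increase to $(m-k+1)/(2\omega)$ proves \eqref{netbound}.

For the enumeration, choose a singleton $F_{-1}$ with $h(F_{-1})\le2\theta_1$, by \eqref{AGresult}. For $j\ge0$ choose $F_j$ with $|F_j|\le2^{j+1}$ and $h(F_j)\le16\,\theta_{2^j}$. This is \eqref{netbound} if $2^{j+1}<n$, and otherwise we take $F_j=\X$. List the points of $F_{-1},F_0,F_1,\dots$ without repetition. The first $m$ points contain $F_j$ as soon as $2^{j+2}-1\le m$. The largest such $j$ satisfies $2^j>m/8$, and it equals $-1$ only for $m\le2$. The claim follows since $\theta$ is non-increasing.
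\end{proof}

\head{Remark:}
On the complete graph with $m+1$ vertices and unit rates, every set of $m$ points has $h=1/m$, while $\theta_k=(m-k+1)/(k(m+1))$. The right-hand side of \eqref{netbound} is then at most $32/m$. So for no pair $(k,m)$ can the bound be improved by more than a factor $32$.

\smallskip
One might hope for a random set of size $m$ which is exactly well distributed and also has $\EE[h(R)]\le C\theta_{m/2}$, with $C$ universal. No choice of law achieves this.

\begin{proposition}{\bf (The cost of exact equality)}\label{nomerge}
Let $m=4N$ with $N\ge2$. There is an irreducible process for which every well distributed random set of size $m$ satisfies $\EE[h(R)]\ge m\,\theta_{m/2}/128$.
\end{proposition}

\begin{proof}
Take centres $c_1,\dots,c_N$ on an oriented cycle with rates $\varepsilon^N$, and attach $16$ leaves to each centre. For a leaf $y$ of $c_j$ set $w(c_j,y)=\varepsilon^j$ and $w(y,c_j)=1$. As $\varepsilon\to0$ we have $\det(q+A)\to q^N(q+1)^{16N}$, hence $\theta_{2N}\to15N/(N+1)$. So $\theta_{m/2}\le16$ for small $\varepsilon$.

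Let $R$ be well distributed of size $m$. Let $y_j$ be a leaf of $c_j$ that is least likely to lie in $R$, so that $\sum_j\PP(y_j\in R)\le N/4$. Set $\xi_j=\ind_{\{y_j\in R\}}E_{c_j}[T_R]$. The variable $E_{y_j}[T_R]=\ind_{\{y_j\notin R\}}(1+E_{c_j}[T_R])$ has the same mean as $E_{c_j}[T_R]$. Therefore
\[
\EE[\xi_j]=\PP(y_j\notin R).
\]
If $\xi_i>0$, then $\xi_i$ is at least the mean holding time at $c_i$, which is at least $\varepsilon^{-i}/17$. Thus $\PP(\xi_i>0)\le17\varepsilon^i$. Also, all centres have the same invariant mass and $\mu(y_j)=\varepsilon^j\mu(c_j)$. For $\varepsilon\le1/16$, Kac's formula then gives $\xi_j\le E_{c_j}[T_{y_j}]\le1/\mu(y_j)\le2N\varepsilon^{-j}$. Bounding $h(R)$ from below by the last non-zero $\xi_j$, we obtain
\[
\EE[h(R)]\ge\sum_j\EE[\xi_j]-\sum_{j<i}\EE\bigl[\xi_j\ind_{\{\xi_i>0\}}\bigr]\ge\frac{3N}4-34N^3\varepsilon .
\]
For small $\varepsilon$ this is at least $N/2=m/8$.
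\end{proof}

\section{A death process and tree partitions}\label{sdeath}

\subsection{A monotone coupling for different values of $q$}

Let $K_q=q(q+A)^{-1}$ be the transition matrix of $X$ over an independent exponential time of mean $1/q$.

\begin{definition}{\bf (Root elimination)}
Let $(\Xi_t)_{t\ge0}$ be the Markov process on non-empty subsets of $\X$ which starts from $\X$, and in which a point $y$ of the current set $R$ is deleted at time $t$ with rate
\begin{equation}\label{rate}
\frac1t\,\bigl(1-(K_{1/t}H_R)(y,y)\bigr).
\end{equation}
\end{definition}

In words, each root launches a walk at rate $1/t$. The walk runs freely for an exponential time of mean $t$, and then stops at the first root it meets. If this is another root, the one that launched the walk is deleted. The rate \eqref{rate} is at most $A(y,y)$, because $(K_{1/t}H_R)(y,y)\ge K_{1/t}(y,y)\ge1/(1+tA(y,y))$.

\begin{theorem}{\bf (Decreasing root process)}\label{death}
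For every $t>0$ the set $\Xi_t$ has law $\pi_{1/t}$. In particular it is well distributed.
\end{theorem}

\begin{proof}
The rates are bounded and $\pi_{1/t}\to\delta_\X$ as $t\to0$. It is therefore enough to check the forward equation. Write $q=1/t$ and $K=K_q$, and fix $R\ne\emptyset$. Differentiating Definition \ref{roots} gives
\begin{equation}\label{derivative}
t\,\frac d{dt}\pi_{1/t}(R)=\pi_q(R)\,\bigl(\tr K-|R|\bigr).
\end{equation}
Under $\pi_q$, the flow out of $R$, multiplied by $t$, is $\pi_q(R)\bigl(|R|-\tr(KH_R)\bigr)$. By \eqref{column} and the relation $q(I-K)=AK$, the flow into $R$, multiplied by $t$, is
\begin{align*}
\sum_{y\notin R}\pi_q(R\cup y)\bigl((I-K)H_{R\cup y}\bigr)(y,y)
&=q\,\pi_q(R)\tr\bigl((I-K)G_R\bigr)\\
&=\pi_q(R)\tr(KG_RA)=\pi_q(R)\bigl(\tr K-\tr(KH_R)\bigr).
\end{align*}
The difference of the two flows is \eqref{derivative}. The last claim holds because $\pi_q$ is a mixture of the $\nu_m$.
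\end{proof}

\subsection{Tree partitions}

Given $R_m$, Wilson's algorithm \cite{W} with absorbing set $R_m$ produces a forest with $m$ trees, with probability proportional to its weight. Its trees partition $\X$. It is natural to ask whether these partitions can be nested as well.

\begin{proposition}{\bf (Trees cannot be nested)}\label{notrees}
There is an irreducible process on five points for which, under any coupling, the partition into three trees fails with positive probability to refine the partition into two trees.
\end{proposition}

\begin{proof}
On $\{a,b,c,a',b'\}$ take as only non-zero rates
\[
w(a,b)=w(b,c)=w(a,a')=w(b,b')=3,\quad w(c,a)=1,\quad w(a',a)=w(b',b)=\varepsilon .
\]
Let $\mathcal E$ be the event that the tree of $b$ contains neither $a$ nor $c$. It is preserved under refinement. We compute its probability at $\varepsilon=0$, where $a'$ and $b'$ must be roots.

There are three forests with two trees, each of weight $9$, and one of them lies in $\mathcal E$. With three trees, the third root is $a$, $b$ or $c$. These cases have total weights $6$, $6$ and $36$, of which $3$, $3$ and $9$ come from $\mathcal E$. So $\mathcal E$ has probability $1/3$ with two trees, and $5/16<1/3$ with three. By continuity the strict inequality persists for small $\varepsilon>0$.
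\end{proof}

Two questions remain open.
\begin{enumerate}
\item Theorem \ref{enumeration} uses linear algebra at each step. Can such an enumeration be sampled with random walks only, at the cost of a few runs of Wilson's algorithm?
\item Proposition \ref{nomerge} relies on rare events. Is there always a well distributed set of size $m$ with $\PP(h(R)>\lambda\,\theta_{\lceil m/2\rceil})\le C/\lambda$ for all $\lambda>0$, where $C$ is universal?
\end{enumerate}

\end{document}
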